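\documentclass[10pt,oneside]{amsart}
\usepackage[paper=a4paper,text={138mm,210mm},centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\KK{\mathbb{K}}
\def\K{\mathcal{K}}
\def\A{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\G{\Gamma}
\def\Ker{\operatorname{Ker}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\sign{\operatorname{sign}}
\def\lsign{\operatorname{sign}^{(2)}}
\def\rhot{\rho^{(2)}}

\begin{document}

\title[Links with identical sublinks and Alexander invariants]
{Concordance of links with identical sublinks and higher-order Alexander invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

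\begin{abstract}
Cha, Friedl and Powell proved that the Alexander invariants of a link with at
least two components never determine its topological concordance class, except
for 2-component links with Alexander polynomial one. We show that, for every
other link and every $n\ge1$, one can also fix all proper sublinks, the
higher-order Alexander modules of order less than $n$, and the height $n+2$ grope
concordance class, and still find infinitely many links no two of which are
height $n+2.5$ Whitney tower concordant. We also show that the concordance class
of such a link is not determined by the homology of any regular cover whose deck
group has no nonabelian free subgroup.
\end{abstract}

\maketitle

\section{Introduction}

There are two situations in which an Alexander polynomial determines a
topological concordance class. By work of M.~Freedman, a knot with polynomial one
is slice \cite[11.7B]{FQ}. By work of J.~Davis, a 2-component link with
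polynomial one is concordant to the Hopf link \cite{Davis}. That there are no
others was proved for knots by T.~Kim \cite{Kim05}, following
C.~Livingston~\cite{Liv}, and for links by J.~C.~Cha, S.~Friedl and
M.~Powell~\cite{CFP}. The links in \cite{CFP} agree in the universal abelian
cover, and they are told apart one step later, in metabelian covers. This suggests
a question: \emph{is the concordance class of a link determined by its proper
sublinks together with the homology of a sufficiently deep cover?}

For knots with Alexander polynomial of degree greater than two, T.~Cochran and
T.~Kim \cite{CK} showed that the higher-order Alexander modules up to any given
order do not determine the concordance class. Their work builds on \cite{CT} and
is refined in~\cite{Kim16}. For links, the results we know of at arbitrary depth
concern special families: links close to the trivial link \cite{Har08,Horn},
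links close to the Hopf link \cite{Cha}, and certain iterated
satellites~\cite{CP}. We answer the question for all links.

\begin{maintheorem}\label{thm:A}
Let $L$ be a link with $m\ge2$ components, with $\Delta_L\ne1$ in case $m=2$. For
each $n\ge1$ there is an infinite family of pairwise non-concordant links,
containing $L$, all of which have the same proper sublinks and the same Alexander
modules of orders $0,\dots,n-1$.
\end{maintheorem}

Here $\Delta_L$ is the multivariable Alexander polynomial, taken up to units.
Davis' theorem shows that the hypothesis is necessary.

The full statement says exactly how deep the failure of concordance lies. Write
$E_L$ for the exterior of $L$, bordered by the zero framing, and put
$\pi=\pi_1(E_L)$. Let $\pi^{(k)}$ denote the derived series. The \emph{Alexander
module of order $k$} is $\pi^{(k+1)}/\pi^{(k+2)}$, regarded as a module over
$\Z[\pi/\pi^{(k+1)}]$ \cite{Coc,Har05}; order zero is the classical case. For a
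quotient $G$ of $\pi$, a \emph{$\Z G$-homology equivalence} $f\colon E_{L'}\to
E_L$ is a map that respects the boundary markings and induces isomorphisms on
$H_*(-;\Z G)$. We measure depth by the symmetric grope concordance, Whitney tower
concordance and solvable cobordism of \cite{COT,Cha}. Solvable cobordism is
recalled in Definition~\ref{def:solvable}.

\begin{maintheorem}\label{thm:B}
Let $L=L_0$ be as in Theorem~\ref{thm:A}, and let $n\ge1$. There are links
$L_1,L_2,\dots$ with the following properties.
\begin{enumerate}
\item[($1$)] There are $\Z[\pi/\pi^{(n)}]$-homology equivalences
$f_i\colon E_{L_i}\to E_L$.
\item[($1'$)] Each $f_i$ induces an isomorphism
$\pi_1(E_{L_i})/\pi_1(E_{L_i})^{(n+1)}\cong\pi/\pi^{(n+1)}$ preserving meridians
and longitudes. The $L_i$ have the same Alexander modules of order less than $n$,
and the same Alexander polynomial, Blanchfield form and Milnor invariants.
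\item[($2$)] Every proper sublink of $L_i$ is isotopic to the corresponding
sublink of~$L$.
\item[($3$)] Any two of the $L_i$ are height $n+2$ grope concordant.
\item[($4$)] If $i\ne j$, there is no $n.5$-solvable cobordism between $E_{L_i}$
and~$E_{L_j}$.
\item[($4'$)] If $i\ne j$, then $L_i$ and $L_j$ are neither height $n+2.5$ Whitney
tower concordant nor height $n+2.5$ grope concordant. In particular they are not
concordant.
\end{enumerate}
\end{maintheorem}

The main theorem of \cite{CFP} consists of ($1$), ($1'$), ($4$) and ($4'$) for
$n=1$, with $2$ in place of $1.5$ and $4$ in place of $3.5$. By ($3$), the indices
in ($4$) and ($4'$) cannot be lowered for our links.

The derived covers can be replaced by much more general ones, if one does not ask
for the exact depth.

\begin{maintheorem}\label{thm:C}
Let $L=L_0$ be as in Theorem~\ref{thm:A}. Let $G$ be a quotient of $\pi$ with no
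nonabelian free subgroup, for instance an amenable quotient, and let $h\ge1$.
There are links $L_1,L_2,\dots$ and $\Z G$-homology equivalences $E_{L_i}\to E_L$
such that the $L_i$, $i\ge0$, have the same proper sublinks and are mutually
height $h+2$ grope concordant, but no two are concordant.
\end{maintheorem}

For example, one can fix the twisted Alexander modules for any finite collection
of representations with amenable image.

We do not treat $G=\pi$ in general, and the family in Theorem~\ref{thm:B} depends
on~$n$. For the trivial link, the case $G=\pi$ asks for good boundary links that
are not slice, a problem tied to topological surgery \cite[Chapter~12]{FQ}. A
recent preprint \cite{OAI} announces that disk embedding fails for free groups; we
make no use of it.

As in \cite{CT,CFP}, the links are distinguished by $L^2$-signatures that exceed
the universal bound of Cheeger and Gromov \cite{CG}. The main task is to find a
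finite set deep in $\pi$ that no solvable cobordism can kill entirely. We call
such a set \emph{essential}. After passing to a sublink there are two cases,
parallel to the nilpotent and solvable cases of~\cite{CFP}.

For two components with linking number zero, we show that there are free subgroups
of $\pi$ whose elements survive in torsion-free nilpotent quotients. This is done
in Section~\ref{sec:zero}. When all linking numbers are nonzero, the boundary of
$E_L$ is acyclic over a suitable noncommutative principal ideal domain, and duality
forces some first homology to survive at every level. A short argument with crossed
homomorphisms converts this into essential sets. It takes the place of the
algebraic $n$-solutions of \cite{CT,CK}, from which we borrow the use of Fox
calculus and of commutators of an element with its conjugates. This is done in
Section~\ref{sec:nonzero}.

To preserve the sublinks we use clasper surgery instead of the satellite
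construction. The natural satellite curve would be an iterated commutator
involving every meridian. Such a commutator may vanish: the connected sum of two
Hopf links has a central meridian. Our clasper instead produces a \emph{product} of
elements $1-g$ in the group ring, and this remains injective on $\ell^2$ whenever
each $g$ has infinite order. It is modelled on the height two clasper of
\cite{CT}. Claspers were used to control higher-order Alexander modules earlier by
S.~Garoufalidis~\cite{Gar}. The construction occupies Section~\ref{sec:clasper}.

\subsubsection*{Conventions}
Links are ordered and oriented. The components of $L$ are $K_1,\dots,K_m$, with
meridians $\mu_1,\dots,\mu_m$. Manifolds are compact, connected and oriented unless
they are clearly not connected. Our constructions are smooth, and our obstructions
hold in the topological locally flat category. We use left modules, and
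$[a,b]=aba^{-1}b^{-1}$.

\section{First observations on Theorems \ref{thm:B} and \ref{thm:C}}
\label{sec:observations}

We first derive ($1'$) from ($1$) and ($4'$) from ($4$). We then reduce the main
theorems to two statements about essential sets. Theorem~\ref{thm:A} is contained
in Theorem~\ref{thm:B}.

\subsection*{Higher-order Alexander modules}

\begin{lemma}
In Theorem~\ref{thm:B}, $(1)$ implies $(1')$.
\end{lemma}

\begin{proof}
Put $H=\pi_1(E_{L_i})$. Since $f_i$ has degree one, it induces an epimorphism
$H\to\pi$. Let $J$ be its kernel and $P$ the preimage of $\pi^{(n)}$. By ($1$),
$P/[P,P]\cong\pi^{(n)}/\pi^{(n+1)}$, so $J\subset[P,P]$. As $P=H^{(n)}J$, the
solvable group $P/H^{(n)}$ is perfect, hence trivial. Thus $J\subset H^{(n+1)}$,
and $H/H^{(n+1)}\cong\pi/\pi^{(n+1)}$. This identifies the Alexander modules of
order less than $n$. Finally, $f_i$ is a $\Z[\Z^m]$-homology equivalence, so the
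classical invariants agree by \cite[Section~2]{CFP}.
\end{proof}

\subsection*{Solvable cobordism and $L^2$-signatures}

Let $M$ and $M'$ be 3-manifolds bordered by the same surface. An
\emph{$H_1$-cobordism} is a 4-manifold $W$ with $\partial W=M\cup_\partial-M'$ such
that the inclusions induce $H_1(M)\cong H_1(W)\cong H_1(M')$. By duality,
$H_*(W,M)$ and $H_*(W,M')$ are then concentrated in degree two, where they are free
and dual to each other. We write $\lambda$ for intersection pairings.

\begin{definition}[{\cite[Section~2]{Cha}}]\label{def:solvable}
Let $W$ be an $H_1$-cobordism and $\Pi=\pi_1(W)$. We say that $W$ is
\emph{$n$-solvable} if $H_2(W,M)$ has even rank $2r$ and there are classes
$\ell_1,\dots,\ell_r,d_1,\dots,d_r$ in $H_2(W;\Z[\Pi/\Pi^{(n)}])$ with
\begin{equation}\label{eq:lagrangian}
\lambda(\ell_i,\ell_j)=0,\qquad \lambda(\ell_i,d_j)=\delta_{ij}.
\end{equation}
It is \emph{$n.5$-solvable} if moreover the $\ell_i$ lift to classes in
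$H_2(W;\Z[\Pi/\Pi^{(n+1)}])$ on which $\lambda$ still vanishes.
\end{definition}

The intersection matrix of the $\ell_i$ and $d_i$ is invertible. Hence their images
form a basis of $H_2(W,M)$, and also of $H_2(W,M')$.

For $h\in\frac12\Z_{\ge0}$, concordance implies height $h+2$ grope concordance,
which implies height $h+2$ Whitney tower concordance, which implies that the
exteriors are $h$-solvably cobordant \cite[Section~2 and Corollary~2.17]{Cha}. So
($4$) implies ($4'$).

We use the following facts about a poly-torsion-free-abelian (PTFA) group $\G$; see
\cite{Str} and \cite[Sections~2 and~5]{COT}.
\begin{enumerate}
\item[(P1)] The ring $\Q\G$ is an Ore domain. We denote its skew field of fractions
by~$\K$.
\item[(P2)] A homomorphism of free $\Q\G$-modules, of any rank, is injective if it
becomes injective after applying $\Q\otimes_{\Q\G}-$. Consequently
$\dim_\K H_i(\K\otimes C)\le\dim_\Q H_i(\Q\otimes C)$ for a finitely generated free
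$\Z\G$-chain complex $C$.
\item[(P3)] The $L^2$-signature $\lsign_\G W$ of a 4-manifold over $\G$ depends only
on the Witt class of the nonsingular part of $\lambda$ on $H_2(W;\K)$.
\end{enumerate}
For an $H_1$-cobordism over $\G$, (P2) and the Euler characteristic give
\begin{equation}\label{eq:rank}
H_i(W,M;\K)=0\ \ (i\ne2),\qquad \dim_\K H_2(W,M;\K)=\operatorname{rank}H_2(W,M).
\end{equation}

The next theorem is proved in \cite[Theorem~3.2]{Cha} for a larger class of groups,
but under a hypothesis on $L^2$-Betti numbers. For PTFA groups that hypothesis can be
dropped. Compare \cite{CNT} for abelian coefficients.

\begin{theorem}\label{thm:signature}
Let $W$ be an $n.5$-solvable cobordism and $\G$ a PTFA group with $\G^{(n+1)}=1$.
Then $\lsign_\G W=\sign W=0$ for every homomorphism $\pi_1(W)\to\G$.
\end{theorem}

\begin{proof}
The lifts of the $\ell_i$ give classes in $H_2(W;\Z\G)$. They span a subspace $\cL$
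of $H=H_2(W;\K)$ on which $\lambda$ vanishes. Let $p$ and $p'$ be the maps from $H$
to $H_2(W,M;\K)$ and $H_2(W,M';\K)$. These two spaces have dimension $2r$ by
\eqref{eq:rank}. They are dually paired, and $\lambda(x,y)=\langle px,p'y\rangle$.

Add to $C_*(W,M;\Z\G)$ free generators in degree three whose boundaries represent
the $\ell_i$. The new complex has $H_3=0$ over $\Q$, since the $\ell_i$ are
independent in $H_2(W,M;\Q)$. By (P2) it has $H_3=0$ over $\K$, so $\dim p\cL=r$.
Likewise $\dim p'\cL=r$. Therefore $p\cL$ is the whole annihilator of $p'\cL$.

If $\lambda(x,\cL)=0$, it follows that $x\in\cL+\Ker p$. As $\Ker p$ lies in the
radical of $\lambda$, the image of $\cL$ in the nonsingular part is its own
orthogonal complement. Now apply (P3). The trivial group gives the statement about
$\sign W$.
\end{proof}

\subsection*{Essential sets}

The rational derived series of a group $\Pi$ is given by $\Pi^{(0)}_\Q=\Pi$ and
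$\Pi^{(k+1)}_\Q=\Ker\{\Pi^{(k)}_\Q\to H_1(\Pi^{(k)}_\Q;\Q)\}$. For a space $X$ with
fundamental group $\Pi$, put $\G_k(X)=\Pi/\Pi^{(k)}_\Q$. This is a PTFA group whose
$k$th derived subgroup is trivial.

\begin{definition}
An $H_1$-cobordism $X$ is \emph{weakly $n$-solvable} if it satisfies the definition
of $n$-solvability with $\Z\G_n(X)$ as the coefficient ring. A finite set
$S\subset\pi$ is \emph{$n$-essential} if, for every weakly $n$-solvable cobordism $X$
from $E_L$ to any bordered 3-manifold, some element of $S$ is nontrivial in
$\G_{n+1}(X)$.
\end{definition}

\begin{theorem}\label{thm:essential}
Let $L$ be as in Theorem~\ref{thm:A}.
\begin{enumerate}
\item[(a)] For every $n\ge1$, the subgroup $\pi^{(n)}$ contains an $n$-essential set.
\item[(b)] If $N$ is normal in $\pi$ and $\pi/N$ has no nonabelian free subgroup,
then $N$ contains an $n$-essential set for some $n\ge1$.
\end{enumerate}
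\end{theorem}

\begin{theorem}\label{thm:realization}
Let $L=L_0$ be a link with $m\ge2$ components and let $h,n\ge1$. Suppose a normal
subgroup $N\subset\pi^{(h)}$ of $\pi$ contains an $n$-essential set. Then there are
links $L_1,L_2,\dots$ with $\Z[\pi/N]$-homology equivalences $E_{L_i}\to E_L$, such
that the $L_i$ have the same proper sublinks and are mutually height $h+2$ grope
concordant, and no two of their exteriors are $n.5$-solvably cobordant.
\end{theorem}

Theorem~\ref{thm:B} follows from part (a) by taking $h=n$ and $N=\pi^{(n)}$. For
Theorem~\ref{thm:C}, take $N=\pi^{(h)}\cap\Ker\{\pi\to G\}$. Then $\pi/N$ is an
extension of $G$ with solvable kernel, so it has no nonabelian free subgroup, and
part (b) applies. A $\Z[\pi/N]$-homology equivalence is a chain equivalence over
$\Z[\pi/N]$, and hence a $\Z G$-homology equivalence.

\begin{lemma}\label{lem:reduction}
It suffices to prove Theorem~\ref{thm:essential} for links of the following two
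types:
\begin{enumerate}
\item[(i)] 2-component links with linking number zero;
\item[(ii)] links with $m\ge2$ for which all pairwise linking numbers are nonzero and
$\Delta_L$ has at least two nonzero terms.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L^\circ$ be a sublink of $L$, with group $\pi^\circ$, and let $X$ be a weakly
$n$-solvable cobordism from $E_L$. Glue a copy of $S^1\times D^2\times[0,1]$ to $X$
for each omitted component. The result $X^\circ$ is an $H_1$-cobordism from
$E_{L^\circ}$, with $H_*(X^\circ,E_{L^\circ})=H_*(X,E_L)$. The classes $\ell_i,d_i$
push forward, so $X^\circ$ is weakly $n$-solvable. There is an induced map
$\G_{n+1}(X)\to\G_{n+1}(X^\circ)$. Hence any lift to $\pi$ of an $n$-essential subset
of $\pi^\circ$ is $n$-essential. The map $\pi\to\pi^\circ$ sends $\pi^{(n)}$ onto
$(\pi^\circ)^{(n)}$, and it sends a subgroup $N$ as in (b) onto another such subgroup.
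So the theorem for $L^\circ$ implies the theorem for $L$.

It remains to find a sublink of type (i) or (ii). We may assume that all linking
numbers $l_{ij}$ are nonzero, and we use the Torres formulae
\cite[Section~5.1]{Hil}. If $m=2$, then $\Delta_L(x_1,1)$ is a nonzero multiple of
$(x_1^{l_{12}}-1)/(x_1-1)$, and $|\Delta_L(1,1)|=|l_{12}|$. If $\Delta_L$ had a single
term, we would get $|l_{12}|=1$ and then $\Delta_L=1$. If $m\ge3$, the sublink
$L^\circ=K_1\cup K_2\cup K_3$ satisfies
\[
\Delta_{L^\circ}(x_1,x_2,1)=(x_1^{l_{13}}x_2^{l_{23}}-1)\,\Delta_{K_1\cup K_2}(x_1,x_2).
\]
This is nonzero and vanishes at $(1,1)$, so $L^\circ$ has type (ii).
\end{proof}

\section{Links with linking number zero}\label{sec:zero}

In this section we prove the following case of Theorem~\ref{thm:essential}.

\begin{theorem}\label{thm:zero}
Theorem~\ref{thm:essential} holds for 2-component links with linking number zero.
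\end{theorem}

We first explain why nilpotent quotients give essential sets. The argument is a
version of Dwyer's theorem \cite{Dwyer}, which is used for the same purpose in
\cite{CFP}; see also~\cite{CH}. We need two standard facts about a torsion-free
nilpotent group $B$. Its quotients by the terms of its upper central series are
torsion-free. Also, $B^{(n)}=1$ implies $B^{(n)}_\Q=1$, because the Malcev completion
of $B$ has the same derived length as $B$.

\begin{lemma}\label{lem:extension}
Let $\phi\colon\pi\to G$ be a homomorphism to a torsion-free nilpotent group. Suppose
$Z$ is a central subgroup such that $G/Z$ is torsion-free and $(G/Z)^{(n)}=1$. If
$\phi(\alpha)\ne1$, then $\{\alpha\}$ is $n$-essential.
\end{lemma}

\begin{proof}
Let $X$ be a weakly $n$-solvable cobordism from $M=E_L$. The group $G$ is built from
the trivial group by central extensions $1\to A\to\widetilde B\to B\to1$ in which each
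$B$ is a torsion-free quotient of $G/Z$. Thus $B^{(n)}_\Q=1$.

Suppose $\pi\to B$ has been extended to $\pi_1(X)$. The obstruction to lifting this
extension to $\widetilde B$, compatibly with $\pi\to\widetilde B$, lies in
$H^2(X,M;A)=\Hom(H_2(X,M),A)$. Its image in $H^2(X;A)$ is pulled back from
$H^2(B;A)$. The map $\pi_1(X)\to B$ factors through $\G_n(X)$, and the $\ell_i$ and
$d_i$ come from the $\G_n(X)$-cover. So the obstruction vanishes on these classes.
They generate $H_2(X,M)$, so the obstruction is zero.

By induction $\phi$ extends to $\pi_1(X)$. Since $G^{(n)}_\Q\subset Z$, we have
$G^{(n+1)}_\Q=1$, and the extension factors through $\G_{n+1}(X)$.
\end{proof}

Now let $L$ have two components and linking number zero, and write $x=\mu_1$ and
$y=\mu_2$.

\begin{lemma}\label{lem:free}
Let $w_1$ and $w_2$ be nontrivial elements of the free group of rank two. Then at
least one of $w_1(y,[x,y])$ and $w_2(x,[x,y])$ is nontrivial in a torsion-free
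nilpotent quotient of~$\pi$.
\end{lemma}

\begin{proof}
Let $F$ be the free group on $x$ and $y$. Embed it in
$\Q\langle\!\langle\xi,\eta\rangle\!\rangle$ by $x\mapsto1+\xi$ and $y\mapsto1+\eta$.
Order monomials first by degree and then lexicographically, with $\xi<\eta$. Call the
least monomial that occurs in a nonzero series its \emph{initial monomial}. Initial
monomials are multiplicative, and that of $[x,y]-1$ is $\xi\eta$.

The Magnus expansion of $w_1$ is not $1$, and the words $\eta$ and $\xi\eta$ generate a
free monoid. Hence $w_1(y,[x,y])-1$ is nonzero, and its initial monomial $v_1$ is a
product of copies of $\eta$ and $\xi\eta$. In particular $v_1$ does not contain
$\xi\xi$. In the same way, the initial monomial $v_2$ of $w_2(x,[x,y])-1$ is a product
of copies of $\xi$ and $\xi\eta$, and does not contain $\eta\eta$. Choose $q\ge3$ larger
than the degrees of $v_1$ and~$v_2$.

By Milnor \cite[Theorem~4]{Mil}, the $q$th lower central quotient $\pi/\pi_q$ is
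obtained from $F/F_q$ by making each meridian commute with a word for its longitude.
One of the two relations can be omitted, because one Wirtinger relation is redundant.
The remaining relator $z$ lies in $F_3$, since the linking number is zero. Let $I$ be
the ideal generated by $z-1$ and all monomials of degree $q$. Then $\pi$ maps to the
units of $\Q\langle\!\langle\xi,\eta\rangle\!\rangle/I$. The image is unipotent, hence
torsion-free nilpotent. If $z\in F_q$, both elements survive in it.

Otherwise, the lowest degree part of $z-1$ is a nonzero Lie polynomial of degree at
least three and less than $q$. Its initial monomial $u$ is therefore a Lyndon word
\cite[Theorem~5.1]{Reu}, and so no nonempty proper prefix of $u$ is a suffix of~$u$.
This has two consequences. First, $u$ is not an alternating word, so it contains
$\xi\xi$ or $\eta\eta$. Thus one of the $v_i$ does not contain $u$. Second, the rule
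that rewrites $u$ as a combination of larger monomials, using $z-1=0$, has no overlaps
with itself. By the diamond lemma \cite{Ber}, the monomials of degree less than $q$ that
do not contain $u$ form a basis of the quotient by $I$. Rewriting only replaces
monomials by larger ones. So a series with initial monomial $v_i$ keeps its
$v_i$-coefficient under rewriting, and does not lie in~$I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
(a) Apply Lemma~\ref{lem:free} to a nontrivial element $w_1=w_2$ of the $n$th derived
subgroup of the free group. We get a torsion-free nilpotent quotient $G$ of $\pi$ with
$G^{(n)}\ne1$. Dividing by a term of the upper central series, we may assume that
$G^{(n)}$ is nontrivial and lies in the center $Z$. Choose $\alpha\in\pi^{(n)}$ that is
nontrivial in $G$, and apply Lemma~\ref{lem:extension}.

(b) Since $\pi/N$ has no nonabelian free subgroup, there are nontrivial $w_1$ and $w_2$
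such that $w_1(y,[x,y])$ and $w_2(x,[x,y])$ lie in $N$. One of these elements survives
in a torsion-free nilpotent quotient $G$. Apply Lemma~\ref{lem:extension} with $Z=1$
and with $n$ so large that $G^{(n)}=1$.
\end{proof}

\section{Links with nonzero linking numbers}\label{sec:nonzero}

By Lemma~\ref{lem:reduction} and Theorem~\ref{thm:zero}, the following completes the
proof of Theorem~\ref{thm:essential}.

\begin{theorem}\label{thm:nonzero}
Theorem~\ref{thm:essential} holds if all pairwise linking numbers of $L$ are nonzero
and $\Delta_L$ has at least two nonzero terms.
\end{theorem}

Number the components so that two terms of $\Delta_L$ have different exponents of
$x_1$. Let $X$ be a weakly $n$-solvable cobordism from $M=E_L$ to $M'$. Put
$\Pi=\pi_1(X)$ and $\G_k=\G_k(X)$, so that $\G_1=\Z^m$. Let $\psi\colon\Pi\to\Z$ send
$\mu_1$ to $1$ and the other meridians to~$0$.

Fix $k$ with $1\le k\le n$. Let $\G^0\subset\G_k$ be the kernel of $\psi$, and let
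$\KK$ be the skew field of fractions of $\Q\G^0$. Inverting the nonzero elements of
$\Q\G^0$ in $\Q\G_k$ gives a skew Laurent polynomial ring $R=R_k=\KK[t^{\pm1}]$. It is a
left and right principal ideal domain, flat over $\Q\G_k$, with skew field of fractions
$\K$ \cite[Section~3]{COT}, \cite{Har05}. Note that $g-1$ is invertible in $R$ for every
nontrivial $g\in\G^0$.

The nonvanishing in the first lemma is a case of the monotonicity of higher-order
degrees \cite{Coc,Har06}. We include a proof.

\begin{lemma}\label{lem:homology}
We have $H_*(\partial M;R)=0$ and $H_i(M;R)=0$ for $i\ne1$. The module $H_1(M;R)$ is
torsion and nonzero.
\end{lemma}

\begin{proof}
Since the linking numbers are nonzero, the fundamental group of each boundary torus
injects into $\Z^m$. So the torus has a circle factor which represents a nontrivial
element of $\G^0$, and it is acyclic over~$R$.

The circle $\mu_2$ is also acyclic over $R$. The pair $(M,\mu_2)$ is homotopy equivalent
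to a relative 2-complex with no 0-cells and with equal numbers of 1-cells and 2-cells.
Let $A\colon C_2\to C_1$ be its boundary map over $\Q\G_k$. Then $H_2(M;R)$ and
$H_1(M;R)$ are the kernel and cokernel of $A$ over $R$, and the other homology groups
vanish.

Let $\bar A$ be the reduction of $A$ to $\Q[\Z^m]$. Its cokernel over
$R_1=\Q(x_2,\dots,x_m)[x_1^{\pm1}]$ has order $\Delta_L$, which is neither zero nor a
unit of $R_1$. Hence $\bar A$ is injective, and some basis element $\varepsilon$ of $C_1$
is nonzero in that cokernel. Consider
\[
C_2\oplus\Q\G^0\longrightarrow C_1,\qquad (c,p)\longmapsto Ac+p\varepsilon .
\]
This is a map of free $\Q\G'$-modules, where $\G'=\Ker\{\G_k\to\Z^m\}$ is PTFA. By the
choice of $\varepsilon$, it is injective after applying $\Q\otimes_{\Q\G'}-$. So it is
injective by (P2).

It follows that $A$ is injective over $R$. As $A$ is square, its cokernel is torsion.
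Also, no $p\varepsilon$ with $0\ne p\in\Q\G^0$ lies in the image of $A$. So $\varepsilon$
is nonzero in the cokernel over~$R$.
\end{proof}

The next lemma is usually proved with Blanchfield pairings, as in
\cite[Theorem~4.4]{COT} and \cite[Section~4]{Cha}. Here a comparison of lengths is
enough.

\begin{lemma}\label{lem:survive}
The map $\iota\colon H_1(M;R)\to H_1(X;R)$ is nonzero.
\end{lemma}

\begin{proof}
By \eqref{eq:rank} and Lemma~\ref{lem:homology}, both $H_2(X;R)$ and $H_2(X,M;R)$ have
rank $2r$. Intersection with the $\ell_i$ and $d_i$ defines maps
\[
H_2(X;R)\longrightarrow H_2(X,M;R)\longrightarrow R^{2r}.
\]
By \eqref{eq:lagrangian}, the composite is an isomorphism on the span $P$ of the $\ell_i$
and $d_i$. So there are compatible splittings $H_2(X;R)=P\oplus T_0$ and
$H_2(X,M;R)=P\oplus T_1$, where $T_0$ and $T_1$ are the torsion submodules. Since
$H_2(M;R)=0$, the sequence of the pair gives an exact sequence
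\begin{equation}\label{eq:torsion}
0\longrightarrow T_0\longrightarrow T_1\longrightarrow\Ker\iota\longrightarrow0 .
\end{equation}
By duality and universal coefficients, $T_0$ and $T_1$ are the conjugates of
\[
\Ext^1_R(H_1(X,\partial X;R),R)\quad\text{and}\quad\Ext^1_R(H_1(X,M';R),R)
\]
respectively.

Suppose $\iota=0$. As $\partial M$ is acyclic, $H_*(\partial X,M';R)\cong H_*(M;R)$. In the
sequence of the triple $(X,\partial X,M')$, the map $H_1(\partial X,M';R)\to H_1(X,M';R)$
factors through $\iota$, and $H_0(\partial X,M';R)=0$. Hence
$H_1(X,M';R)\cong H_1(X,\partial X;R)$, and so $T_0\cong T_1$. These modules have finite
length, so \eqref{eq:torsion} gives $\Ker\iota=0$. Thus $H_1(M;R)=0$, contrary to
Lemma~\ref{lem:homology}.
\end{proof}

Fix a finite generating set $\A$ of $\pi$, and let $F$ be the free group on $a$ and $b$.
For $g,x\in\pi$, let $\theta_{g,x}\colon F\to\pi$ send $a$ to $g$ and $b$ to $xgx^{-1}$.

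\begin{lemma}\label{lem:fox}
Suppose $g\in\pi$ has $\psi(g)=0$ and is nontrivial in $\G_k$. Then some $x\in\A$ has the
following property. If $w\in F$ and $\theta_{g,x}(w)$ is trivial in $\G_{k+1}$, then
$\theta_{g,x}$ sends both Fox derivatives $\partial w/\partial a$ and
$\partial w/\partial b$ to zero in $\Z\G_k$.
\end{lemma}

\begin{proof}
Let $V=H_1(X,*;R)$, which contains $H_1(X;R)$. Sending a loop to the class of its lift
defines $D_0\colon\Pi\to V$ with $D_0(uu')=D_0(u)+uD_0(u')$. Put $v=(g-1)^{-1}D_0(g)$ and
$D(u)=D_0(u)-(u-1)v$. Then $D$ is again a crossed homomorphism, and $D(g)=0$. On
$\Pi^{(k)}_\Q$ it is a homomorphism to a rational vector space, so it vanishes on
$\Pi^{(k+1)}_\Q$.

Every element of the image of $\iota$ has the form $\sum_{x\in\A}r_xD_0(x)$, where
$r_x\in R$ and $\sum r_x(x-1)=0$. This element equals $\sum r_xD(x)$. By
Lemma~\ref{lem:survive}, we can therefore choose $x\in\A$ with $D(x)\ne0$. Put
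$g'=xgx^{-1}$, a nontrivial element of $\G^0$. Then $D(g')=(1-g')D(x)\ne0$.

Let $w$ be as in the statement, and let $w_a,w_b\in\Z\G^0$ be the images of its Fox
derivatives. We have
\[
0=D(\theta_{g,x}(w))=w_aD(g)+w_bD(g')=w_bD(g').
\]
Nonzero elements of $\Z\G^0$ are invertible in $R$, so $w_b=0$. The identity
$w_a(g-1)+w_b(g'-1)=0$ then gives $w_a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonzero}]
(a) Define finite sets, independent of $X$, by
\[
S_0=\{\mu_2\},\qquad S_k=\{[g,xgx^{-1}]\mid g\in S_{k-1},\ x\in\A\}.
\]
Then $S_k\subset\pi^{(k)}\cap\Ker\psi$. We claim that for $0\le k\le n$ some element of
$S_k$ is nontrivial in $\G_{k+1}$. This is clear for $k=0$. Suppose $g\in S_{k-1}$ is
nontrivial in $\G_k$, and choose $x$ by Lemma~\ref{lem:fox}. For $w=[a,b]$ we have
$\partial w/\partial b=a-w$. If $\theta_{g,x}(w)$ were trivial in $\G_{k+1}$, the lemma
would give $g-1=0$ in $\Z\G_k$. This proves the claim, and so $S_n$ is $n$-essential.

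(b) Write $\theta_x=\theta_{\mu_2,x}$. Since $\pi/N$ has no nonabelian free subgroup, for
each $x\in\A$ there is a nontrivial $w_x\in F$ with $\theta_x(w_x)\in N$. Free groups are
residually solvable, so we can choose $s$ such that no $w_x$ lies in $F^{(s)}$. Put
$n=s|\A|$. We show that $\{\theta_x(w_x)\mid x\in\A\}$ is $n$-essential.

Given $X$, apply Lemma~\ref{lem:fox} to $g=\mu_2$ for each $k=1,\dots,n$. Some $x\in\A$ is
chosen for at least $s$ values of $k$. For this $x$, let $J_k$ be the kernel of
$\theta_x\colon F\to\G_k$, so that $J_1\supset J_2\supset\cdots$. An element of $F$ whose
Fox derivatives vanish in $\Z[F/J_k]$ lies in $[J_k,J_k]$ \cite{Fox}. Hence
$J_{k+1}\subset[J_k,J_k]$ for at least $s$ values of $k\le n$. Therefore
$J_{n+1}\subset F^{(s)}$, and $\theta_x(w_x)$ is nontrivial in $\G_{n+1}$.
\end{proof}

\section{Clasper construction and symmetric gropes}\label{sec:clasper}

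It remains to prove Theorem~\ref{thm:realization}. We construct a tree clasper and read it
in three ways. These give the sublinks, the grope concordance, and the intersection form of
a cobordism.

\subsection*{Plumbing, gropes and self-linking}

Let $c$ and $c'$ be disjoint framed knots in $E_L$, joined by an arc. Bring their framing
annuli together along the arc and plumb them. This gives a genus one surface $F$ whose two
basis curves, framed by $F$, become the framed link $c\sqcup c'$ when one of them is pushed
off $F$. We call any surface with this property a \emph{plumbing} of $c$ and $c'$. We write
$\beta(c,c')$ for its boundary, framed by $F$. This knot represents a commutator of $c$ and
$c'$. It is also the band sum of two oppositely oriented parallel copies of $c'$, along a
band that goes once around~$c$.

Suppose that the components of a framed link in $E_L\times0$ bound disjoint framed symmetric
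gropes in $E_L\times[0,1]$; height zero imposes no condition. Each of the following
operations preserves this situation.
\begin{enumerate}
\item[(G1)] Replace a component by parallel copies. The height is unchanged.
\item[(G2)] Band sum two components of height $h$. The result has height $h$.
\item[(G3)] Replace two components $c,c'$ of height $h$ by $\beta(c,c')$. The result has
height $h+1$.
\end{enumerate}
For (G1), take parallel copies of a framed grope. For (G2), put the band in a collar of
$E_L\times0$. For (G3), push the plumbing into the collar, and join its basis curves to
$c$ and $c'$ by annuli in the next part of the collar. By induction on $h$, using (G2) and
(G3), any finite list of elements of $\pi^{(h)}$ is represented, up to conjugacy, by a
framed link that bounds disjoint framed gropes of height $h$. Similar constructions appear
in \cite[Section~3]{CT}.

A framed knot $c$ that is null-homotopic in $E_L$ has a \emph{self-linking number}
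$s(c)\in\Z\pi$. This is the equivariant self-intersection $\lambda(\Sigma,\Sigma)$ of the
sphere $\Sigma$ formed by a null-homotopy and the core of a 2-handle attached to
$E_L\times[0,1]$ along $c$. It is well defined up to conjugation by $\pi$. Parallel copies of
$c$ have equivariant linking number $s(c)$, and band sums are handle slides. Writing $*$ for
the involution of $\Z\pi$, we obtain
\begin{equation}\label{eq:selflinking}
s(\beta(\gamma,c))=(1-g)\,s(c)\,(1-g)^*
\end{equation}
for any framed knot $\gamma$, where $g$ is a conjugate of $\gamma^{\pm1}$.

Let $\alpha$ be a framed knot. In a tubular neighborhood of $\alpha$, plumb a Hopf band to
the framing annulus of $\alpha$, choosing the band whose core $o$ is a small $+1$-framed
unknot. The boundary $\omega(\alpha)=\beta(\alpha,o)$ of this surface $F$ is a Whitehead
double of $\alpha$. It is null-homotopic in the tubular neighborhood, and
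\eqref{eq:selflinking} gives
\[
s(\omega(\alpha))=(1-\alpha)(1-\alpha)^*.
\]

The surface $F$ is also a plumbing of two parallel copies of $\alpha$. To see this, resolve
the intersection point of $\alpha$ and $o$ in $F$. The two resolutions have framings that
exceed that of $\alpha$ by $1+1$ and by $1-1$. Let $\alpha'$ be the second one. It meets
$\alpha$ once. After $\alpha$ is pushed off $F$, away from the Hopf band, an isotopy across the
disk bounded by $o$ takes $\alpha'$ to a parallel of $\alpha$. Thus, by (G1) and (G3), passing
from $\alpha$ to $\omega(\alpha)$ raises the height of the grope by one.

\subsection*{The clasper}

A \emph{tree clasper} \cite{Hab} is an embedded, thickened unitrivalent tree whose univalent
vertices are attached to disjoint framed knots, called leaves. It specifies a surgery: replace
each trivalent vertex by zero-framed Borromean rings, and each edge by a clasp between the two
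knots at its ends.

If two leaves $c,c'$ are adjacent to one trivalent vertex, then they and that vertex can be
replaced by the single leaf $\beta(c,c')$ without changing the result of surgery; see
\cite[Proposition~2.7]{Hab} and \cite{ConT}. Indeed, one of the Borromean rings bounds a genus
one surface whose bands link the other two rings. One slides these bands over $c$ and $c'$ and
cancels two pairs of components. Repeating this move gives the following.
\begin{enumerate}
\item[(C)] For any edge $e$ of a tree clasper $T$, surgery on $T$ is equivalent, within a
regular neighborhood of $T$, to surgery on two framed knots clasped along $e$. These knots are
obtained by iterating $\beta$ on the two halves of $T-e$.
\end{enumerate}

Fix an integer $\kappa>(m+2)^{m+2}$, and let $\alpha$ be a framed knot in $E_L$. A
\emph{clasper of type $\alpha$} has the following $m+2$ leaves. Take two parallel copies of
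$\alpha$, with disjoint tubular neighborhoods. In the first, let $\omega$ be the band sum, by
short bands, of $\kappa$ coherently oriented parallel copies of $\omega(\alpha)$. In the second,
let $\omega'$ be one copy of $\omega(\alpha)$. Thus
\[
s(\omega)=\kappa^2(1-\alpha)(1-\alpha)^*,\qquad s(\omega')=(1-\alpha)(1-\alpha)^*.
\]
The other leaves are small zero-framed meridians $\mu_1,\dots,\mu_m$, whose disks are disjoint
from the rest of the clasper. The tree is a path from $\omega$ to $\omega'$ with $m$ trivalent
vertices on it, the $j$th of which is joined by an edge to $\mu_j$. It enters the two tubular
neighborhoods only at the two ends of the path.

Let $S$ be a finite subset of $N\subset\pi^{(h)}$. Represent it by a framed link that bounds
disjoint framed gropes of height $h$. For $\nu\ge0$, take $\nu$ claspers of type $\alpha$ for each
$\alpha\in S$, using separate parallel copies of $\alpha$. Choose all the claspers, tubular
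neighborhoods and meridian disks to be disjoint, apart from the incidences already described.
Let $L(\nu)$ be the result of surgery on these claspers, so that $L(0)=L$.

\begin{lemma}\label{lem:geometry}
The link $L(\nu)$ lies in $S^3$, has the same proper sublinks as $L$, and is height $h+2$ grope
concordant to~$L$.
\end{lemma}

\begin{proof}
Fix $j$, and apply (C) to the edge ending at $\mu_j$ in each clasper. We obtain $\mu_j$ clasped
with a framed knot $c$. Slide $K_j$ over $c$ to remove it from the disk bounded by $\mu_j$. Then
$\mu_j$ is a zero-framed meridian of $c$, and the pair cancels. So the ambient manifold is still
$S^3$. The link $L(\nu)$ is obtained from $L$ by band summing $K_j$ with the knots $c$, leaving
the other components fixed. In particular $L(\nu)$ and $L$ become isotopic when the $j$th
component is deleted. This holds for every~$j$.

For $j=1$, the knot obtained from a clasper is
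\[
c=\beta\big(\omega,\ \beta(\mu_2,\beta(\mu_3,\dots,\beta(\mu_m,\omega')\dots))\big).
\]
All the leaves $\omega$ and $\omega'$ bound disjoint framed gropes of height $h+1$. Each operation
$\beta(\mu_i,-)$ is a band sum of parallel copies, so it preserves this property by (G1) and (G2).
By (G3), the knots $c$ bound disjoint framed gropes of height $h+2$ in $E_L\times[0,1]$. Joining
these gropes to $L\times[0,1]$ by the bands gives the required grope concordance.
\end{proof}

Now apply (C) to the edge ending at $\omega$. Each clasper becomes $\omega$ clasped with
$\beta(\mu_1,\dots,\beta(\mu_m,\omega')\dots)$. Let $V(\nu)$ be obtained from $E_L\times[0,1]$ by
attaching 2-handles along all these knots. They are null-homotopic, so $\pi_1(V(\nu))=\pi$, and the
surgery preserves the zero framing of $L$. Thus $V(\nu)$ is a cobordism of bordered manifolds from
$E_L$ to $E_{L(\nu)}$.

Before the clasps are made, the attaching circles are null-homotopic in disjoint regions. Each
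clasp adds one intersection point between the corresponding spheres. By \eqref{eq:selflinking},
with suitable orientations and base paths, the intersection matrix of the spheres is therefore a
block sum, with one block
\begin{equation}\label{eq:block}
\Lambda=\begin{pmatrix}\kappa^2pp^*&1\\1&qq^*\end{pmatrix},\qquad
p=1-\alpha_1,\quad q=(1-g_1)\cdots(1-g_m)(1-\alpha_2),
\end{equation}
for each clasper of type $\alpha$. Here $\alpha_1$ and $\alpha_2$ are conjugates of $\alpha^{\pm1}$,
and $g_j$ is a conjugate of $\mu_j^{\pm1}$. Over any quotient of $\pi$ in which $\alpha$ is trivial,
$\Lambda$ is the hyperbolic matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. In
particular $V(\nu)$ is an $H_1$-cobordism.

\begin{lemma}\label{lem:equivalence}
There is a $\Z[\pi/N]$-homology equivalence $E_{L(\nu)}\to E_L$.
\end{lemma}

\begin{proof}
Write $V=V(\nu)$ and take coefficients in $\Z[\pi/N]$. Using the null-homotopies, extend the
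projection $E_L\times[0,1]\to E_L$ to a retraction $\varrho\colon V\to E_L$. Let $f$ be its
restriction to $E_{L(\nu)}$. The kernel of $\varrho_*$ is free on the spheres, and
$H_*(V,E_{L(\nu)})$ is free on the cocores. The map from the first module to the second is given by
the intersection matrix, which is invertible since $S\subset N$. Hence $H_*(E_{L(\nu)})$ maps
isomorphically onto a complement of $\Ker\varrho_*$ in $H_*(V)$. So $f_*$ is an isomorphism.
\end{proof}

\subsection*{Signatures}

A hermitian matrix over $\Z\G$ acts on a sum of copies of $\ell^2\G$. Its $L^2$-signature is the von
Neumann dimension of the positive spectral subspace minus that of the negative one; see
\cite[Section~5]{COT}, and \cite{Luck} for dimension theory.

\begin{lemma}\label{lem:estimate}
Let $\phi\colon\pi\to\G$ be a homomorphism to a torsion-free group that is nontrivial on every
meridian, and let $\Lambda$ be as in \eqref{eq:block}. If $\phi(\alpha)=1$, then
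$\lsign_\G\Lambda=0$. Otherwise $1\le\lsign_\G\Lambda\le2$.
\end{lemma}

\begin{proof}
In the first case $\Lambda$ is hyperbolic. In the second, the upper bound is the size of the matrix.
For the lower bound put $\delta=1/(m+2)$.

If $g\in\G$ has infinite order, its spectral measure is normalized Lebesgue measure on the circle.
The arc $|1-z|<\delta$ has measure at most $\delta/2$. So $\|(1-g)u\|\ge\delta\|u\|$ on a closed
invariant subspace of $\ell^2\G$ of codimension at most $\delta/2$. Taking a preimage under a bounded
equivariant operator does not increase codimension. Hence a product of $k$ such factors is bounded
below by $\delta^k$ on a closed invariant subspace of codimension at most $k\delta/2$.

The elements $p^*$ and $q^*$ have $1$ and $m+1$ such factors. Let $U_1$ and $U_2$ be the corresponding
subspaces, so that $\dim(U_1\oplus U_2)\ge2-(m+2)\delta/2=3/2$. On $(u_1,u_2)\in U_1\oplus U_2$, the
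form $\Lambda$ takes the value
\begin{multline*}
\kappa^2\|p^*u_1\|^2+\|q^*u_2\|^2+2\operatorname{Re}\langle u_1,u_2\rangle\\
\ge\kappa^2\delta^2\|u_1\|^2+\delta^{2m+2}\|u_2\|^2-2\|u_1\|\,\|u_2\|.
\end{multline*}
This is positive definite because $\kappa\delta^{m+2}>1$. So the positive spectral subspace has
dimension at least $3/2$, and the negative one has dimension at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Let $S\subset N$ be $n$-essential. By Cheeger and Gromov \cite{CG}, \cite[Section~2]{CT}, there is a
constant $C>0$ such that $|\rhot(E_L\cup_\partial-E_L,\phi)|<C$ for every homomorphism $\phi$ to any
group. Put $\nu_0=0$, and choose integers
\[
\nu_i>C+2|S|\,\nu_{i-1}\qquad(i\ge1).
\]
Let $L_i=L(\nu_i)$ and $V_i=V(\nu_i)$. Grope concordances can be stacked, so
Lemmas~\ref{lem:geometry} and~\ref{lem:equivalence} give every assertion except the last.

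Suppose $W$ is an $n.5$-solvable cobordism from $E_{L_i}$ to $E_{L_j}$, where $i>j\ge0$. Then
\[
X=V_i\cup W\cup-V_j
\]
is an $H_1$-cobordism from $E_L$ to $E_L$. Let $\G=\G_{n+1}(X)$. Each end of $X$ gives a homomorphism
$\pi\to\G$. Both are nontrivial on every meridian, since $\G$ maps onto $H_1(X)=\Z^m$. Let $\sigma_i$
and $\sigma_j$ be the sums of the $L^2$-signatures of the blocks \eqref{eq:block} of $V_i$ and of
$V_j$. By Lemma~\ref{lem:estimate},
\begin{equation}\label{eq:ranges}
\sigma_k=0\quad\text{or}\quad 0<\nu_k\le\sigma_k\le2|S|\,\nu_k\qquad(k=i,j).
\end{equation}

We claim that $\sigma_i$ and $\sigma_j$ are not both zero. If they were, Lemma~\ref{lem:estimate} would
show that every element of $S$ is trivial in $\G$ at the $V_i$ end, and also at the $V_j$ end if $j>0$.
All blocks would then be hyperbolic over $\Z\G_n(X)$. The spheres in $V_i$ and $V_j$, together with the
classes $\ell$ and $d$ of $W$, would satisfy \eqref{eq:lagrangian}. Their number is the rank of
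$H_2(X,E_L)$, because this rank is additive over the three pieces. So $X$ would be weakly $n$-solvable.
This contradicts the assumption that $S$ is $n$-essential, and the claim follows.

The claim, \eqref{eq:ranges} and the choice of the $\nu_k$ give $|\sigma_i-\sigma_j|>C$.

On the other hand, $X$ is the union of $W$ and a manifold $Y$ along the closed 3-manifold $\partial W$.
Here $Y$ is obtained from $(E_L\cup_\partial-E_L)\times[0,1]$ by attaching the 2-handles of $V_i$ and
$-V_j$. Modulo classes from the boundary, its intersection form consists of the blocks of $V_i$ and the
negatives of the blocks of $V_j$. Hence $\lsign_\G Y=\sigma_i-\sigma_j$ and $\sign Y=0$. By
Theorem~\ref{thm:signature}, both signatures of $W$ vanish. The $\rhot$-invariant is the signature defect
of a bounding 4-manifold, so Novikov additivity \cite[Section~5]{COT} gives
\[
|\sigma_i-\sigma_j|=|\lsign_\G X-\sign X|=|\rhot(E_L\cup_\partial-E_L,\phi)|<C,
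\]
where $\phi\colon\pi_1(\partial X)\to\G$ is induced by inclusion. This contradiction completes the proof.
\end{proof}

\end{document}
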